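\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}

\title{Exact Tails on Trees for Every Offspring Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimal solution of
$$R\stackrel{\mathcal D}{=}Q+\sum_{i=1}^N C_iR_i,$$
where $(Q,N,C_1,C_2,\dots)$ is a nonnegative vector with arbitrary dependence and $Z_s=\sum_i C_i^s$ satisfies $E[Z_\alpha]=1$ for some $0<\alpha<1$. The known power law $P(R>t)\sim Ht^{-\alpha}$ needs more than a first moment of the offspring. We find the exact asymptotics without such a requirement. They have the form $P(R>t)\sim He^{-\phi(\log t)}$, $0<H<\infty$, where $\phi$ solves a truncated Cram\'er equation.

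If the drift $E[\sum_iC_i^\alpha\log C_i]$ is positive, this equation is $E[Z_{\phi'}\wedge e^{\phi}]=1$, and $\phi$ is obtained by one integration. If the drift is zero, it is $E[Z_{\phi'}\wedge e^{\phi}]=1+\sigma^2\phi''/2$. Both results hold for every offspring law as soon as $Q$ and the individual weights have enough moments, and the first is false for each $\alpha\ge1$. We also give sharp conditions for a pure power law that allow zero, infinite or undefined drift. The proofs rest on a comparison theorem for approximate solutions of the Laplace transform equation.
\end{abstract}

\section{Introduction}

We are interested in the large values of the solution to
\begin{equation}\label{eq:main}
R\stackrel{\mathcal D}{=}Q+\sum_{i=1}^N C_iR_i .
\end{equation}
Here $(Q,N,C_1,C_2,\dots)$ is a nonnegative random vector with $N\in\{0,1,\dots,\infty\}$ and $P(Q>0)>0$, and the $R_i$ are iid copies of $R$, independent of this vector. Jelenkovi\'c and Olvera-Cravioto \cite{JO10} studied \eqref{eq:main} as a model of PageRank, with $Q,N,C_1,C_2,\dots$ independent and the $C_i$ distributed as a variable $C$. We call this the \emph{independent model}. Their main result, Theorem 4.2 of \cite{JO10}, extends a theorem of Goldie \cite{Goldie}. It gives $P(R>t)\sim Ht^{-\alpha}$ when $\log C$ is nonarithmetic,
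\begin{equation}\label{eq:old}
E[N]E[C^\alpha]=1,\quad 0<E[C^\alpha\log C]<\infty,\quad E[Q^\alpha]<\infty,\quad E[N^{\alpha\vee(1+\epsilon)}]<\infty,
\end{equation}
and, if $\alpha>1$, $E[N]E[C]<1$.

For $\alpha>1$ the condition on $N$ has a clear purpose, since a heavier $N$ passes its own tail on to $R$; see Section 5 of \cite{JO10}. For $\alpha<1$ this cannot happen, because $E[N]<\infty$. A heavy offspring law then has the opposite effect. Much of $E[N]$ comes from families so rare that they play no part in the event $\{R>t\}$, and the tail becomes \emph{lighter} than $t^{-\alpha}$. The later work that we know of, reviewed in Section \ref{ss:related}, keeps conditions that exclude this effect. Our aim is to compute it exactly, for every offspring law.

Section \ref{s:model} describes the model. In Section \ref{s:comp} we prove a comparison theorem which takes the place of the implicit renewal theorem. It states that an approximate solution of the Laplace transform equation, with a suitably summable error, is asymptotic to the true solution up to a constant factor.

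Our first main result is Theorem \ref{t:pos}. Let $Z_s=\sum_iC_i^s$, suppose that $E[Z_\alpha]=1$ and $0<\mu=E[\sum_iC_i^\alpha\log C_i]<\infty$, and let $\alpha(y)$ be the first root $s\ge\alpha$ of $E[Z_s\wedge e^y]=1$. Then
$$P(R>t)\sim H\psi(t),\qquad\text{where}\qquad \log t=\int_{y_0}^{\log(1/\psi(t))}\frac{dy}{\alpha(y)} .$$
The moment condition on $N$ disappears. The conditions on $Q$ and the weights are those of \eqref{eq:old}, with $1/\psi(t)$ in place of $t^\alpha$. The function $\psi$ is asymptotic to a multiple of $t^{-\alpha}$ exactly when $E[Z_\alpha\log^+Z_\alpha]<\infty$.

Section \ref{s:zero} treats $\mu=0$, which \eqref{eq:old} excludes. Our second main result, Theorem \ref{t:zero}, gives the exact asymptotics for every offspring law in terms of a second order differential equation. We also show that at zero drift a finite $R$ always has a regularly varying tail. Section \ref{s:pure} gives sharp conditions for a pure power law without assuming that $\mu$ exists. The technical proofs are collected in Section \ref{s:proofs}.

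\section{Model Description}\label{s:model}

Children with $C_i=0$ are discarded, so that sums and products over $i$ run over the $i\le N$ with $C_i>0$. Put $X_i=\log C_i$, $\rho_s=E[Z_s]$ and $Z=Z_\alpha$. When $\rho_\alpha=1$, define the law of a random variable $X$ by
$$E[f(X)]=E\Big[\sum_iC_i^\alpha f(X_i)\Big].$$
\emph{Our standing assumptions are that $0<\alpha<1$, $\rho_\alpha=1$, $P(Q>0)>0$, and that $X$ is nonarithmetic.} Whenever we write $\mu=E[X]$, it is understood that $E|X|<\infty$. The letter $K$ stands for finite positive constants that may change from line to line, and $\|\cdot\|$ is the supremum norm. For an integer $z$ let $I_z=[z,z+1)$ and $f^\sharp(z)=\sup_{I_z}|f|$. Sums over $z$ run over $z\ge0$ unless stated otherwise.

\subsection{The solution on a tree and its Laplace transform}

Attach iid copies of $(Q,N,C_1,C_2,\dots)$ to the nodes of the branching tree, and let $\Pi_{\bf i}$ be the product of the weights on the path from the root to $\bf i$. The minimal solution of \eqref{eq:main} is
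$$R=\lim_{n\to\infty}R^{(n)}\in[0,\infty],\qquad R^{(n)}=\sum_{|{\bf i}|\le n}\Pi_{\bf i}Q_{\bf i}.$$
Its finiteness is part of the conclusion of our main theorems. Define
$$w(x)=1-E[\exp(-e^{-x}R)],\qquad b(x)=E[1\wedge Qe^{-x}],\qquad \cT f(x)=E\Big[1-\prod_i(1-f(x-X_i))\Big],$$
the last for measurable $f:\mathbb R\to[0,1]$. Define $w_n$ from $R^{(n)}$ in the same way as $w$, and let $w_{-1}=0$. Then $w$ is positive and nonincreasing, and $w_n\uparrow w$. Conditioning on the vector at the root gives
\begin{equation}\label{eq:w}
w(x)-\cT w(x)=E\Big[(1-e^{-Qe^{-x}})\prod_i(1-w(x-X_i))\Big],
\end{equation}
and the same identity for $w_n-\cT w_{n-1}$. Hence
\begin{equation}\label{eq:sandwich}
\cT w\le w\le\cT w+b,\qquad w_n\le\cT w_{n-1}+b .
\end{equation}
For $p_i\in[0,1]$ with finite sum $s$ we have $1-e^{-s}\le p:=1-\prod_i(1-p_i)\le1\wedge s$, so that
\begin{equation}\label{eq:elem}
0\le (1\wedge s)-p\le1\wedge s^2,\qquad (s-1)^+\le s-p\le s\wedge s^2 .
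\end{equation}
We return to tails through Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}. If $\psi$ is regularly varying with index $-\alpha$ and $0<H<\infty$, then
\begin{equation}\label{eq:karamata}
P(R>t)\sim H\psi(t)\iff w(\log t)\sim\Gamma(1-\alpha)H\psi(t).
\end{equation}

\subsection{The associated random walk}\label{ss:walk}

Let $S_n$ be the random walk with steps distributed as $X$. We use some classical facts from \cite[Chapters XI, XII and XVIII]{Feller}. The function
$$U(x)=\sum_{n\ge0}P(S_1\le0,\dots,S_n\le0,\ -S_n\le x),\qquad x\ge0,$$
is the renewal function of the weak descending ladder heights. It is finite, nondecreasing, subadditive and at least one. It is bounded if $S_n\to\infty$, and of order $1+x$ if $\mu=0$ and $E[X^2]<\infty$.

Suppose that $\limsup S_n=\infty$ a.s. The strict ascending ladder heights have mean
$$\nu=\int_0^\infty P(X>x)U(x)\,dx\in(0,\infty],$$
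and we write $U^+$ for their renewal measure. Let $\tau(x)=\min\{n\ge0:S_n>x\}$. As $x\to\infty$, the overshoot $S_{\tau(x)}-x$ converges in distribution if $\nu<\infty$, and tends to infinity in probability otherwise. Splitting the path at the ladder epochs gives
$$\cG f(x):=E\Big[\sum_{n<\tau(x)}f(x-S_n)\Big]=\int_{[0,x]}U^+(dy)\int_{[0,\infty)}f(x-y+v)\,U(dv).$$
Since $U^+$ is uniformly bounded on unit intervals,
\begin{equation}\label{eq:green}
\|\cG1_{[z,z+1]}\|\le KU(z+1)\le K(1+z)\qquad\text{for all real }z\ge0 .
\end{equation}
Now let $f\ge0$ be such that $e^{-\alpha x}f(x)$ is finite and nonincreasing on $[0,\infty)$. The function $y\mapsto\int f(y+v)U(dv)$ has the same monotonicity property, and its integral is $\int_0^\infty fU\,dx$. It is therefore directly Riemann integrable when this integral is finite, and the key renewal theorem gives
\begin{equation}\label{eq:krt}
\int_0^\infty fU\,dx<\infty\ \Longrightarrow\ \|\cG f\|<\infty\ \text{ and }\ \lim_{x\to\infty}\cG f(x)=\frac1\nu\int_0^\infty fU\,dx .
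\end{equation}
Applying this to $f1_{[0,n]}$, we also obtain
\begin{equation}\label{eq:krt2}
\nu<\infty\ \text{ and }\ \|\cG f\|<\infty\ \Longrightarrow\ \int_0^\infty fU\,dx<\infty .
\end{equation}

\subsection{Related results}\label{ss:related}

For $\mu>0$, the theorem of \cite{JO10} was extended to dependent vectors in \cite{JO12}. There the offspring condition for $\alpha\le1$ reads $E[Z_{\alpha/(1+\epsilon)}^{1+\epsilon}]<\infty$. Positivity of $H$ under this condition was proved in \cite{JO15}, through the maximum $M=\sup_{\bf i}\Pi_{\bf i}Q_{\bf i}$. Basrak, Conroy, Olvera-Cravioto and Palmowski \cite{BCOP} represent the tail constant of $M$ under a $Z\log Z$ condition, and use the stronger condition for its positivity.

For $\mu=0$, the closest result is due to Buraczewski and Kolesko \cite{BK}. They prove that $P(R>t)\sim Ht^{-\alpha}$ when $E[N^{1+\delta}+Q^{\alpha+\delta}]+\rho_{-\delta}+\rho_{\alpha+\delta}<\infty$. The maximum is treated by Ma\'slanka \cite{Mas} and, for $Q\equiv1$, by Madaule \cite{Mad}. The latter assumes $E[X^2]<\infty$, $E[Z(\log^+Z)^2]<\infty$ and one more logarithmic moment. All of these results give a pure power.

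Several ideas below come from elsewhere. The study of $w$ through the walk $S_n$, including the compactness argument leading to harmonic functions, goes back to Durrett and Liggett \cite{DL} and was applied to \eqref{eq:main} in \cite{BK}. Slowly varying corrections in the absence of a $Z\log Z$ moment are familiar from the Seneta--Heyde theory of the homogeneous equation \cite{BiK}. Integrating a local exponent and proving that the error is summable is the classical method of asymptotic integration \cite{Lev}; it is applied to a multiplicative Lindley recursion in \cite{Lind}. The absorption argument in the proof of Lemma \ref{l:green} is that of Khas'minskii's lemma \cite{Kh}. Finally, the threshold in Corollary \ref{c:zero} is analogous to the one found by Bouin and Henderson \cite{BH} for Fisher--KPP waves with a log-singular nonlinearity.

\section{A comparison theorem on trees}\label{s:comp}

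A \emph{profile} is a function $\phi(x)=\phi(0)+\int_0^x\theta(u)\,du$ on $[0,\infty)$, where $\phi(0)>0$ and $\theta$ is finite, nonincreasing and tends to $\alpha$. Given a profile, put
$$\vartheta=\theta-\alpha,\qquad\Theta(x)=\int_0^x\vartheta(u)\,du,\qquad W(x)=e^{-\phi(x^+)},\qquad\psi(t)=W(\log^+t).$$
Then $\Theta(x)=o(x)$, and $\psi$ is regularly varying with index $-\alpha$. By concavity of $\phi$,
\begin{equation}\label{eq:potter}
W(x-v)\le W(x)e^{\alpha v+\Theta(v^+)},\qquad x\ge0,\ v\in\mathbb R .
\end{equation}
In particular, for $x\ge0$,
$$\Sigma(x):=\sum_iW(x-X_i)\le W(x)\bar Z,\qquad\text{where }\bar Z=\sum_iC_i^\alpha e^{\Theta(X_i^+)} .$$
For $v\ge0$ let $\xi(v)=\inf\{x\ge0:vW(x)\le1\}$. Since $\theta\ge\alpha$, considering $x<\xi(v)$ and $x\ge\xi(v)$ separately gives
\begin{equation}\label{eq:quad}
\frac{1\wedge(vW(x))^2}{W(x)}\le ve^{-\alpha|x-\xi(v)|},\qquad x\ge0 .
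\end{equation}

We think of $W$ as an approximation to $w$, with relative errors
$$\varepsilon=|\cT W-W|/W,\qquad\beta=b/W .$$
They will be summed along a killed random walk. Define
$$\chi_i(x)=\int_0^1\prod_{j\ne i}(1-sW(x-X_j))\,ds,\qquad \cP f(x)=E\Big[\sum_iC_i^\alpha\chi_i(x)f(x-X_i)\Big].$$
As $0\le\chi_i\le1$, $\cP$ is the kernel of the walk $x-S_n$ with killing, where a step from $x$ is fatal with probability $1-\cP1(x)$. Let $g(z)\ge1$ be the supremum, over starting points in $I_z$, of the expected number of visits to $I_z$ before this walk is killed or enters $(-\infty,0)$. By \eqref{eq:green},
\begin{equation}\label{eq:gU}
g(z)\le KU(z+1).
\end{equation}

\begin{thm}\label{t:comp}
Suppose that $\limsup S_n=\infty$ a.s., and let $\phi$ be a profile such that
\begin{equation}\label{eq:hyp}
E\big[X^+U(X^+)e^{\Theta(X^+)}\big]<\infty\qquad\text{and}\qquad\sum_zg(z)\varepsilon^\sharp(z)<\infty .
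\end{equation}
If also $\sum_zg(z)\beta^\sharp(z)<\infty$, then $P(R>t)\sim H\psi(t)$ for some $0<H<\infty$.
\end{thm}

We need two lemmas, which are proved in Section \ref{ss:pcomp}. The first replaces $\cT$ by the linear operator $\cK f(x)=E[\sum_i\chi_i(x)f(x-X_i)]$.

\begin{lem}\label{l:lin}
We have $\cK W=\cT W$. For every measurable $f:\mathbb R\to[0,1]$,
$$\cK(f\wedge W)\le\cT f\le\cK(f\vee W),\qquad\text{and hence}\qquad|\cT f-\cT W|\le\cK|f-W| .$$
\end{lem}

Let $Lf=\cK(Wf)/W$, so that $|L1-1|=\varepsilon$. For an integer $a\ge0$, let $J$ denote multiplication by $1_{[a,\infty)}$. Define the occupation and exit operators
$$G_a=\sum_{n\ge0}(JL)^nJ,\qquad B_a=\sum_{n\ge0}(JL)^n(1-J).$$

\begin{lem}\label{l:green}
Suppose that $\limsup S_n=\infty$ a.s. and that \eqref{eq:hyp} holds. There are $a_0$ and $K$ such that:
\begin{enumerate}
\item[(i)] $\|G_af\|\le K\sum_{z\ge a}g(z)f^\sharp(z)$ for $a\ge a_0$ and $f\ge0$;
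\item[(ii)] $(JL)^n1\to0$ pointwise and $|B_a1-1|\le G_a\varepsilon\le1$, for $a\ge a_0$;
\item[(iii)] $\sup_{a\ge a_0}\|B_a1_{(-\infty,a-m)}\|\to0$ as $m\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:comp}]
By Lemma \ref{l:green}(i), $\|G_a(\varepsilon+\beta)\|\to0$ as $a\to\infty$. Fix $a\ge a_0$ for which this norm is at most $1/4$.

\emph{Upper bound.} Let $r=(1+G_a(\varepsilon+\beta))/W(a)\ge1$. On $[a,\infty)$ we have $Lr+\beta\le r$, because $L1\le1+\varepsilon$. On $(-\infty,a)$ we have $rW\ge1$. If $w_{n-1}\le rW$, then \eqref{eq:sandwich} and Lemma \ref{l:lin} give $w_n\le\cK(rW)+b\le rW$ on $[a,\infty)$, and thus $w_n\le rW$ everywhere. By induction, $w\le KW$.

\emph{Lower bound.} Let $c=w(a)\in(0,1]$ and $s=c\wedge(w/W)$. Then $s=c$ on $(-\infty,a)$. Lemma \ref{l:lin} gives $w/W\ge Ls$, and clearly $c\ge Ls-c\varepsilon$. Hence $s\ge Ls-c\varepsilon$. Iterating on $[a,\infty)$ and using Lemma \ref{l:green}(ii),
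$$s\ge cB_a1-cG_a\varepsilon\ge c/2 .$$

\emph{A local limit.} By these bounds and Helly's theorem, there are integers $a_n\to\infty$ such that $w(a_n+y)/W(a_n)\to f(y)$ for every $y$. The limit $f$ is nonincreasing, and $h(y)=e^{\alpha y}f(y)$ lies between two positive constants. Evaluate $\cT w\le w\le\cT w+b$ at $a_n+y$ and divide by $W(a_n)$. Note that $\beta(x)\to0$ and $E[\bar Z]<\infty$. By \eqref{eq:elem}, \eqref{eq:potter} and dominated convergence,
$$f(y)=E\Big[\sum_if(y-X_i)\Big],\qquad\text{that is,}\qquad h(y)=E[h(y-X)].$$
By the Choquet--Deny theorem \cite[XI.9]{Feller}, bounded continuous solutions of this equation are constant. Applying it to mollifications of $h$, we see that $h$ equals a constant $H'\in(0,\infty)$ almost everywhere. By monotonicity, $f(y)=H'e^{-\alpha y}$ for all $y$, and the convergence is locally uniform.

\emph{Convergence.} Choose $x_0$ with $H'e^{-\alpha x_0}=1$, and put $d=|w(\cdot+x_0)/W-1|$. Then $d$ is bounded, and $d(a_n+\cdot)\to0$ locally uniformly. The operator $\cT$ commutes with translations, and $b(\cdot+x_0)\le e^{|x_0|}b$. So \eqref{eq:sandwich} and Lemma \ref{l:lin} give $d\le Ld+K(\varepsilon+\beta)$. Iterating on $[a_n,\infty)$ yields $d\le B_{a_n}d+KG_{a_n}(\varepsilon+\beta)$, whence
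$$\sup_{x\ge a_n}d(x)\le2\sup_{[a_n-m,a_n]}d+\|d\|\,\|B_{a_n}1_{(-\infty,a_n-m)}\|+K\|G_{a_n}(\varepsilon+\beta)\| .$$
Letting $n\to\infty$ and then $m\to\infty$ shows that $d(x)\to0$. Therefore $w(x)\sim W(x-x_0)\sim H'W(x)$. In particular $R<\infty$ a.s., and \eqref{eq:karamata} completes the proof.
\end{proof}

\section{The case when the drift is positive}\label{s:pos}

If $W(x-v)$ is replaced by $W(x)e^{\theta(x)v}$, and $1-\prod_i(1-p_i)$ by $1\wedge\sum_ip_i$, the equation $\cT W=W$ becomes $F(\phi,\theta)=1$, where
$$F(y,s)=E[Z_s\wedge e^y].$$
This suggests the definitions
$$\alpha(y)=\inf\{s\ge\alpha:F(y,s)\ge1\},\qquad D(y)=1-F(y,\alpha)=E[(Z-e^y)^+].$$
The lemmas and the corollary of this section are proved in Section \ref{ss:ppos}.

\begin{lem}\label{l:root}
Suppose that $\mu\ge0$. Then $\alpha(y)$ is nonincreasing and tends to $\alpha$, and $F(y,\alpha(y))=1$ whenever $\alpha(y)<\infty$. If $\mu>0$ and $y$ is large, then $h=\alpha(y)-\alpha$ satisfies
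\begin{equation}\label{eq:root}
\mu h/2\le D(y)\le he^{hy/\alpha}E[X^+].
\end{equation}
\end{lem}

Fix any $y_0>0$ with $\alpha(y_0)<\infty$, and define $\phi$ and $\psi$ by
\begin{equation}\label{eq:phi}
x=\int_{y_0}^{\phi(x)}\frac{dy}{\alpha(y)},\qquad\psi(t)=e^{-\phi(\log^+t)} .
\end{equation}
Then $\phi$ is a profile, with $\theta(x)=\alpha(\phi(x))$.

\begin{thm}\label{t:pos}
Suppose that $0<\mu<\infty$, let $\psi$ be given by \eqref{eq:phi}, and assume that
\begin{equation}\label{eq:C}
E\Big[\sum_i\frac{\log^+C_i}{\psi(C_i)}\Big]<\infty .
\end{equation}
If $E[1/\psi(Q)]<\infty$, then there is $0<H<\infty$ such that
$$P(R>t)\sim H\psi(t),\qquad t\to\infty .$$
Conversely, if $Q$ is independent of $(N,C_1,C_2,\dots)$ and $P(R>t)=O(\psi(t))$, then $E[1/\psi(Q)]<\infty$.
\end{thm}

{\sc Remarks:} (i) Both moment conditions hold if $E[Q^{\alpha+\epsilon}]+\rho_{\alpha+\epsilon}<\infty$ for some $\epsilon>0$. In the independent model this asks nothing of $N$ except $E[N]<\infty$, which is already contained in $\rho_\alpha=1$.

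(ii) We have $\Theta(\infty)=\int_{y_0}^\infty(1-\alpha/\alpha(y))\,dy$. By \eqref{eq:root}, the integrand eventually lies between $(D(y)\wedge y^{-1})/K$ and $KD(y)$. As $D$ is monotone, Cauchy condensation shows that $\Theta(\infty)<\infty$ if and only if $\int^\infty D<\infty$, that is, if and only if $E[Z\log^+Z]<\infty$. In that case $t^\alpha\psi(t)$ has a positive limit, \eqref{eq:C} is automatic, and the condition on $Q$ is $E[Q^\alpha]<\infty$. So the theorem contains the power laws of \cite{JO10,JO12} for $\alpha<1$, although it gives no formula for $H$.

(iii) Condition \eqref{eq:C} cannot be omitted. Consider an independent model with $Q\equiv1$, $\mu>0$, $P(N>n)\asymp n^{-1}(\log n)^{-3/2}$ and $P(C>t)\asymp t^{-\alpha}(\log t)^{-3}$. By Jensen's inequality, $D(y)\ge E[(N/E[N]-e^y)^+]\ge y^{-1/2}/K$ for large $y$. Then \eqref{eq:root} forces $y(\alpha(y)-\alpha)\to\infty$, so $t^\alpha\psi(t)$ decays faster than any power of $\log t$. On the other hand, $P(R>t)\ge P(N\ge1)P(C>t)$. We do not claim that \eqref{eq:C} is necessary in every model.

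\medskip
For explicit formulas, let $T(y)=E[Z;Z>e^y]$.

\begin{cor}\label{c:pos}
Suppose that $\mu>0$, that $\rho_s$ and $E[Q^s]$ are finite for $s$ near $\alpha$, and that $T(y)=O(y^{-r})$ for some $r>1/2$. Then, for some $0<H<\infty$,
$$P(R>t)\sim Ht^{-\alpha}\exp\Big(-\frac{E[Z\log^+(Z\wedge t^\alpha)]}{\alpha\mu}\Big).$$
In particular, if $T(y)=\lambda/y+O(y^{-1-\eta})$ with $\eta>0$, then $P(R>t)\sim H't^{-\alpha}(\log t)^{-\lambda/(\alpha\mu)}$ with $0<H'<\infty$.
\end{cor}

{\sc Remark:} The range $\alpha<1$ in Theorem \ref{t:pos} is optimal. The computation of $\psi$ behind the corollary is valid for every $\alpha>0$. For bounded weights and $T(y)\sim\lambda/y$ with $\lambda>\alpha\mu$, it gives $\int^\infty t^{\alpha-1}\psi(t)\,dt<\infty$. But if $\alpha\ge1$, then $R^\alpha\ge\sum_{\bf i}(\Pi_{\bf i}Q_{\bf i})^\alpha$, which has infinite mean.

\medskip
The proof of the theorem uses one deterministic estimate.

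\begin{lem}\label{l:tel}
For any profile, let $e_v(x)=\big|W(x-v)-1\wedge(W(x)e^{\theta(x)v})\big|/W(x)$. Then
$$\sum_ze_v^\sharp(z)\le K(1+|v|)e^{\alpha v+\Theta(v^+)},\qquad v\in\mathbb R .$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:pos}]
Since $\mu>0$, both $U$ and $g$ are bounded. Condition \eqref{eq:C} says that $E[X^+e^{\Theta(X^+)}]<\infty$, which gives the first half of \eqref{eq:hyp}. The identity $F(\phi,\theta)=1$ can be written as
$$W(x)=E\Big[1\wedge\sum_i\big(1\wedge W(x)e^{\theta(x)X_i}\big)\Big].$$
Compare both $W(x)$ and $\cT W(x)$ with $E[1\wedge\Sigma(x)]$. By \eqref{eq:elem} and \eqref{eq:quad},
$$\varepsilon(x)\le E\Big[\sum_ie_{X_i}(x)\Big]+E\big[\bar Ze^{-\alpha|x-\xi(\bar Z)|}\big],\qquad x\ge0.$$
Lemma \ref{l:tel} now gives $\sum_z\varepsilon^\sharp(z)\le KE[(1+|X|)e^{\Theta(X^+)}]<\infty$, so \eqref{eq:hyp} holds.

Put $\kappa=\alpha\wedge\frac{1-\alpha}2$. By \eqref{eq:potter} and $\Theta(x)=o(x)$,
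$$\frac{1\wedge Qe^{-x}}{W(x)}\le\frac{K}{\psi(Q)}\,e^{-\kappa|x-\log^+Q|},\qquad x\ge0 .$$
Hence $\sum_z\beta^\sharp(z)\le KE[1/\psi(Q)]$, and Theorem \ref{t:comp} proves the first assertion.

For the converse, we have $w(x)\le e^{-x}\int_0^{e^x}P(R>t)\,dt\le KW(x)$, because $\psi$ is regularly varying with index $-\alpha>-1$. Choose $x_0>0$ such that $f=w(\cdot+x_0)\le W\wedge\frac12$ on $[0,\infty)$. By \eqref{eq:w} and independence,
$$f(x)-\cT f(x)=E\big[1-\exp(-Qe^{-x-x_0})\big](1-\cT f(x))\ge b(x)/K,\qquad x\ge0 .$$
By Lemma \ref{l:lin}, $s=1\wedge(f/W)$ satisfies $s\ge Ls+\beta/K$ on $[0,\infty)$. Iterating gives $G_a\beta\le K$ for every $a$.

By Lemma \ref{l:green}, we may choose $m$ and $a$ so that $B_z1_{[z-m,z)}(x)\ge1/2$ whenever $x\ge z\ge a$. For $z\ge a+m$ the left side is at most $G_a1_{[z-m,z)}(x)$. Since $\beta(z)\le K\beta$ on $[z-m,z)$, we obtain
$$\sum_{a+m\le z\le x}\beta(z)\le KG_a\beta(x)\le K .$$
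Thus $\sum_zP(Q\ge e^z)/W(z)<\infty$, which implies $E[1/\psi(Q)]<\infty$.
\end{proof}

\section{The case when the drift is zero}\label{s:zero}

Let $\mu=0$ and $\sigma^2=E[X^2]$. The walk now spends a long time at each level, and the curvature of $\phi$ can no longer be neglected. The appropriate equation is
\begin{equation}\label{eq:ode}
E\big[Z_{\phi'(x)}\wedge e^{\phi(x)}\big]=1+\frac{\sigma^2}2\phi''(x),\qquad x\ge0 .
\end{equation}

\begin{thm}\label{t:zero}
Suppose that $\mu=0$, and that $\rho_s$ and $E[Q^s]$ are finite for $s$ near $\alpha$. Then \eqref{eq:ode} has a positive, concave, $C^2$ solution with $\phi'(x)\to\alpha$. For every such solution there is $0<H<\infty$ such that
$$P(R>t)\sim He^{-\phi(\log t)},\qquad t\to\infty .$$
\end{thm}

{\sc Remarks:} (i) In the independent model the moment assumptions are just $E[C^{\alpha+\epsilon}+Q^{\alpha+\epsilon}]<\infty$. No regularity of the law of $N$ is required, and no moment beyond the first.

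(ii) The proof that $w\sim H'W$ in Theorem \ref{t:comp} uses only \eqref{eq:sandwich}, the convergence $w_n\uparrow w$, and the positivity and monotonicity of $w$. These properties also hold for $w(x)=P(M>e^x)$, where $M=\sup_{\bf i}\Pi_{\bf i}Q_{\bf i}$. So the asymptotics in Theorems \ref{t:pos} and \ref{t:zero} hold for $M$ as well, with different constants. For $M$ they hold for every $\alpha>0$, as one sees by raising $Q$ and the weights to a power larger than $\alpha$.

\begin{cor}\label{c:zero}
Under the assumptions of Theorem \ref{t:zero}, let $\lambda,\eta>0$.
\begin{enumerate}
\item[(i)] If $T(y)=\lambda y^{-2}+O(y^{-2-\eta})$, then $P(R>t)\sim Ht^{-\alpha}(\log t)^{-\kappa}$, where $0<H<\infty$ and $\kappa>0$ solves $\kappa(\kappa+1)=2\lambda/(\alpha\sigma)^2$.
\item[(ii)] If $T(y)\sim\lambda y^{-r}$ with $0<r<2$, then
$$\log\big(t^\alpha P(R>t)\big)\sim-\frac{2\sqrt{2\lambda}}{(2-r)\sigma\alpha^{r/2}}(\log t)^{1-r/2}.$$
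\end{enumerate}
\end{cor}

The theorem follows from three lemmas. They are proved, together with the corollary, in Section \ref{ss:pzero}, and all of them use the assumptions of the theorem. For a solution $\phi$, define
$$V(x)=E[Z;\,ZW(x)\ge1/2],\qquad\gamma(x)=\inf_{y\ge0}\Big\{(x-y)^++\min\big(1+y,\,V(y)^{-1/2}\big)\Big\}.$$
The function $V$ decreases to zero, so the infimum may be restricted to $y\le x$. The function $\gamma$ is nondecreasing and $1$-Lipschitz, and $1\le\gamma(x)\le\min(1+x,V(x)^{-1/2})$.

\begin{lem}\label{l:ode}
A solution as in Theorem \ref{t:zero} exists. Every such solution satisfies $\vartheta(x)^2\le KV(x)$ for large $x$.
\end{lem}

Fix $0<\delta<1$ with $E[e^{6\delta|X|}]<\infty$. Replacing $\phi$ by $\phi(\cdot+x_0)$ preserves \eqref{eq:ode} and multiplies $W$ by a factor that tends to $e^{-\alpha x_0}$. We may therefore assume that
\begin{equation}\label{eq:norm}
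\vartheta\le\delta\qquad\text{and}\qquad\vartheta^2\le KV\qquad\text{on }[0,\infty).
\end{equation}
In particular, $\gamma\vartheta$ is bounded.

\begin{lem}\label{l:kill}
Under \eqref{eq:norm}, $g(z)\le K\gamma(z)$.
\end{lem}

\begin{lem}\label{l:err}
Under \eqref{eq:norm}, $\sum_z\gamma(z)\varepsilon^\sharp(z)<\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:zero}]
We check the assumptions of Theorem \ref{t:comp}. The walk oscillates. The first half of \eqref{eq:hyp} holds because $X$ has exponential moments, and the second follows from Lemmas \ref{l:kill} and \ref{l:err}. Finally, $b(x)\le Ke^{-sx}$ for some $s\in(\alpha,1]$. So $\beta$ decays exponentially, while $g(z)\le K(1+z)$.
\end{proof}

At zero drift, regular variation survives even when all the moment assumptions are dropped.

\begin{prop}
If $\mu=0$ and $R<\infty$ a.s., then $P(R>t)$ is regularly varying with index $-\alpha$.
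\end{prop}

\begin{proof}
The function $w$ decreases to zero, and $e^xw(x)$ is nondecreasing. Hence the functions $w(x+\cdot)/w(x)$ are relatively compact for locally uniform convergence. Let $f$ be a limit point as $x\to\infty$. In the inequality $w\ge\cT w$, keep finitely many factors of the product, apply Fatou's lemma, and then let the number of factors grow. This gives $f(y)\ge E[\sum_if(y-X_i)]$.

With $h(y)=e^{\alpha y}f(y)$, the sequence $h(-S_n)$ is therefore a nonnegative supermartingale, and it converges a.s. By the Chung--Fuchs theorem, a centered nonarithmetic walk visits every open interval infinitely often. As $h$ is continuous, $h\equiv h(0)=1$. So $w(\log t)$ is regularly varying with index $-\alpha$, and \eqref{eq:karamata} applies.
\end{proof}

\section{The case when the tail is a pure power}\label{s:pure}

For a linear profile, Theorem \ref{t:comp} needs neither a mean nor a variance of $X$, and it gives sharp conditions.

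\begin{thm}\label{t:pure}
Suppose that $\limsup S_n=\infty$ a.s. Then any two of the following imply the third:
\begin{enumerate}
\item[(Z)] $E[Z\log^+Z\cdot U(\log^+Z)]<\infty$;
\item[(Q)] $E[Q^\alpha U(\log^+Q)]<\infty$;
\item[(P)] $P(R>t)\sim Ht^{-\alpha}$ for some $0<H<\infty$.
\end{enumerate}
\end{thm}

{\sc Remark:} When $\mu=0$ and $\sigma^2<\infty$, conditions (Z) and (Q) read $E[Z(\log^+Z)^2]<\infty$ and $E[Q^\alpha\log^+Q]<\infty$. They replace the four power moments assumed in \cite{BK}.

\begin{proof}
Let $k_0(x)=E[Z(1\wedge Ze^{-\alpha x})]$ and $q_0(x)=e^{\alpha x}b(x)$. Since $U$ is nondecreasing and subadditive, $\int_0^yU\asymp yU(y)$. Fubini's theorem then shows that, for any $c>0$,
$$\text{(Z)}\iff\int_0^\infty k_0U<\infty\iff\int_0^\infty E[(cZ-e^{\alpha x})^+]U(x)\,dx<\infty,$$
and that (Q) is equivalent to $\int_0^\infty q_0U<\infty$. As $\alpha X_i\le\log Z$, (Z) also implies $\nu\le E[X^+U(X^+)]<\infty$.

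\emph{(Z) and (Q) imply (P).} Take $\phi(x)=1+\alpha x$ and let $x\ge0$. On $\{Z\le e^{\alpha x}\}$ we have $X_i\le x$ for all $i$, so $\Sigma(x)=W(x)Z$. Always $\Sigma(x)\le W(x)Z$. Thus \eqref{eq:elem} gives $\varepsilon\le k_0$, and clearly $\beta\le Kq_0$. By \eqref{eq:gU} and the monotonicity of $k_0$ and $b$, Theorem \ref{t:comp} applies.

For the other two implications, assume (P). By \eqref{eq:karamata} there is $c>0$ such that $c(1\wedge e^{-\alpha x})\le w(x)\le Ke^{-\alpha x}$ on $\mathbb R$. The bounded function $u(x)=e^{\alpha x}w(x)$ satisfies
\begin{equation}\label{eq:poisson}
u(x)=E[u(x-X)]+q(x)-k(x),
\end{equation}
where $q(x)=e^{\alpha x}(w-\cT w)(x)$ and $k(x)=e^{\alpha x}\big(E[\sum_iw(x-X_i)]-\cT w(x)\big)\ge0$. By \eqref{eq:elem},
\begin{equation}\label{eq:k}
E[(cZ-e^{\alpha x})^+]-cP(X>x)\le k(x)\le Kk_0(x).
\end{equation}
The product in \eqref{eq:w} is at least $1/2$ unless $KZe^{-\alpha x}>1/2$, an event of probability at most $Ke^{-\alpha x}k_0(x)$. Hence $q_0/4-Kk_0\le q\le q_0$.

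\emph{(P) and (Z) imply (Q).} Iterating \eqref{eq:poisson} on $[0,\infty)$ gives $\cG q_0\le4u+K\cG k_0$, which is bounded by \eqref{eq:krt}. Now apply \eqref{eq:krt2}.

\emph{(P) and (Q) imply (Z).} Let $\bar u(x)=E[e^{\alpha(x-S_{\tau(x)})}]+\cG q_0(x)$. This function is bounded, equals $e^{\alpha x}$ for $x<0$, and satisfies $\bar u(x)=E[\bar u(x-X)]+q_0(x)$ for $x\ge0$. By \eqref{eq:sandwich} and induction, $e^{\alpha x}w_n(x)\le\bar u(x)$, so $u\le\bar u$. If $\nu=\infty$, then $\bar u(x)\to0$ by Section \ref{ss:walk}, contradicting (P). Hence $\nu<\infty$.

For $x\ge0$ we have $(\bar u-u)(x)\ge E[(\bar u-u)(x-X)]+k(x)$, and therefore $\cG k\le\bar u$. Also, $\cG$ applied to $x\mapsto P(X>x)$ gives $P(\tau(x)<\infty)=1$ on $[0,\infty)$. Now (Z) follows from \eqref{eq:k} and \eqref{eq:krt2}.
\end{proof}

\section{Proofs}\label{s:proofs}

The three subsections below contain the remaining proofs for Sections \ref{s:comp}, \ref{s:pos} and \ref{s:zero}, in that order.

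\subsection{A comparison theorem on trees}\label{ss:pcomp}

\begin{proof}[Proof of Lemma \ref{l:lin}]
Let $0\le p_i\le p_i'\le1$ with $\sum_ip'_i<\infty$. Differentiating along the segment from $p$ to $p'$,
\begin{align*}
\prod_i(1-p_i)-\prod_i(1-p_i')&=\sum_i(p_i'-p_i)\int_0^1\prod_{j\ne i}\big(1-(1-s)p_j-sp_j'\big)\,ds\\
&\le\sum_i(p_i'-p_i)\int_0^1\prod_{j\ne i}(1-sp_j')\,ds,
\end{align*}
with equality when $p=0$. Apply this to the values at the points $x-X_i$ of the pairs of functions $(0,W)$, $(f\wedge W,W)$ and $(W,f\vee W)$. Note that $\Sigma(x)\le e^{-\alpha x}Z<\infty$. For the third pair, first change only finitely many coordinates and then pass to the limit. In each case the last integral is at most $\chi_i(x)$, with equality in the first two. Taking expectations,
$$\cT W=\cK W,\qquad\cT W-\cT(f\wedge W)\le\cK(W-f)^+,\qquad\cT(f\vee W)-\cT W\le\cK(f-W)^+ .$$
The lemma follows because $\cT$ is monotone.
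\end{proof}

\begin{proof}[Proof of Lemma \ref{l:green}]
Put $\ell(x)=e^{\alpha x}W(x)\le1$, so that $Lf=\cP(\ell f)/\ell$. Then
$$(JL)^n1(x)\le P(x-S_j\ge a\text{ for all }j<n)/\ell(x)\to0 .$$
On each $I_z$, $\ell$ varies by a factor of at most $e^{\Theta(1)}$. So the definition of $g$ and \eqref{eq:green} give, for $z\ge a$,
\begin{equation}\label{eq:diag}
\sup_{I_z}G_a1_{I_z}\le Kg_a(z),\qquad\text{where }g_a(z)=g(z)\wedge U(z-a+1).
\end{equation}

We extend this bound to all starting points. Let $G^{(n)}=\sum_{j<n}(JL)^jJ$ and $\eta_n=\|G^{(n)}\varepsilon\|$. This number is finite, since $L1\le E[\bar Z]$ on $[0,\infty)$. If $J'$ is multiplication by the indicator of a subset of $[a,\infty)$, telescoping gives
\begin{equation}\label{eq:tele}
1=(J'L)^n1+\sum_{j<n}(J'L)^j(1-J')1+\sum_{j<n}(J'L)^jJ'(1-L1).
\end{equation}
For the subset $[a,\infty)\setminus I_z$, this shows that $\sum_{j<n}(J'L)^j1_{I_z}\le1+\eta_n$. Splitting paths at their first visit to $I_z$ and using \eqref{eq:diag},
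$$\|G^{(n)}1_{I_z}\|\le K(1+\eta_n)g_a(z).$$
Multiply by $\varepsilon^\sharp(z)$ and sum over $z\ge a$. By \eqref{eq:hyp}, there is an $a_0$, independent of $n$, such that the result is $\eta_n\le(1+\eta_n)/2$ for $a\ge a_0$. Hence $\eta_n\le1$ and $\|G_a1_{I_z}\|\le Kg_a(z)$. This proves (i). Part (ii) follows from \eqref{eq:tele} with $J'=J$.

For (iii), let $m\ge1$ and $x\in I_{a+j}$, $j\ge0$. By \eqref{eq:potter}, $L1_{(-\infty,a-m)}(x)\le E[e^{\Theta(X)};X>j+m]$. For starting points $x\ge a$ we therefore have
$$B_a1_{(-\infty,a-m)}(x)\le K\sum_{j\ge0}U(j+1)E[e^{\Theta(X)};X>j+m]\le KE[XU(X)e^{\Theta(X)};X>m],$$
which tends to zero by \eqref{eq:hyp}. These are the only starting points at which $B_a$ is used, and the norm in (iii), as in its applications, is taken over $x\ge a$.
\end{proof}

\subsection{The case when the drift is positive}\label{ss:ppos}

\begin{proof}[Proof of Lemma \ref{l:root}]
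Since $Z<\infty$ a.s., $Z_s$ is finite and continuous in $s\ge\alpha$. So $F$ is continuous and nondecreasing in $y$, and $F(y,\alpha)\le1$. For $s>\alpha$, the strict Jensen inequality gives $\lim_{y\to\infty}F(y,s)=E[e^{(s-\alpha)X}]>1$. The first assertions follow. In particular,
$$D(y)=E[Z_{\alpha+h}\wedge e^y-Z\wedge e^y].$$
The variable $Z'=\sum_iC_i^\alpha X_i$ is integrable with mean $\mu$, and $Z_{\alpha+h}\ge Z+hZ'$. For $h\le1$ we get
$$D(y)\ge h\,E\big[(Z')^+1_{(Z+|Z'|\le e^y)}-(Z')^-\big],$$
and the last expectation tends to $\mu$. For the upper bound, only the event $\{Z<e^y\}$ contributes positively, and on it $X_i\le y/\alpha$ for all $i$. Thus
\[D(y)\le E[(e^{hX}-1)^+;X\le y/\alpha]\le he^{hy/\alpha}E[X^+].\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tel}]
Let $v\ge0$, and put $k(x)=W(x^+)/W(x^++v)$. This function is nonincreasing and at most $e^{\alpha v+\Theta(v)}$. For $x\ge v$,
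$$k(x)\le e^{\theta(x)v}\le k(x-v)=W(x-v)/W(x).$$
So $e_v(x)\le k(z-v)-k(z+1)$ if in addition $x\in I_z$. Each point lies in at most $v+2$ of the intervals $[z-v,z+1]$, so these bounds sum to at most $(v+2)k(0)$. For $0\le x<v$ we use $e_v(x)\le1/W(x)\le e^{-\alpha(v-x)}/W(v)$, which contributes at most $Ke^{\alpha v+\Theta(v)}$.

Now let $v<0$, and put $k(x)=e^{\theta(x)v}$. This function is nondecreasing and at most $e^{\alpha v}$, and $k(x)\le W(x-v)/W(x)\le k(x+|v|)$. Hence $e_v^\sharp(z)\le k(z+1+|v|)-k(z)$, and the sum is at most $(|v|+2)e^{\alpha v}$.
\end{proof}

The remaining proofs use the following notation. Let $\hat P$ be the probability measure with density $Z$. For $\delta>0$ put
$$Z^*=\sum_iC_i^\alpha e^{2\delta|X_i|},\qquad A=Z^*/Z\ge1\quad\hat P\text{-a.s.}$$
By Jensen's inequality and $|v|\le e^{\delta|v|}/\delta$, for $p\ge1$ and $0\le h\le\delta$,
\begin{equation}\label{eq:A}
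\hat E[A^p]\le E[e^{2p\delta|X|}],\qquad Z_{\alpha+h}\le Z^*,\qquad|Z_{\alpha+h}-Z|\le hZ^*/\delta .
\end{equation}
Suppose that $\rho_s$ is finite near $\alpha$ and that $T(y)=O(y^{-r})$. Given $\zeta>0$, choose $p$ large and then $\delta$ small. We have $\hat P(Z^*>e^y)\le T(y/2)+Ke^{-y/2}$, so H\"older's inequality gives $E[Z^*;Z^*>e^y]=O(y^{-r+\zeta})$. Since $F(y,s)=\rho_s-E[(Z_s-e^y)^+]$, it follows from \eqref{eq:A} that, uniformly in small $h\ge0$,
\begin{equation}\label{eq:expand}
F(y,\alpha+h)=\rho_{\alpha+h}-D(y)+O(hy^{-r+\zeta}).
\end{equation}
We also note the identity $D(y)=\int_0^\infty e^{-v}T(y+v)\,dv$.

\begin{proof}[Proof of Corollary \ref{c:pos}]
We may assume that $r<1$. By \eqref{eq:root}, $\alpha(y)-\alpha=O(y^{-r})$. Then \eqref{eq:expand} gives $\alpha(y)-\alpha=D(y)/\mu+O(y^{-2r+\zeta})$, and the error is integrable for small $\zeta$. The difference $T(y)-D(y)=e^yP(Z>e^y)$ is integrable as well. Expanding $1/\alpha(y)$ in \eqref{eq:phi}, we find a constant $c$ such that
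$$\phi(x)=\alpha x+\frac1{\alpha\mu}\int_0^{\phi(x)}T(y)\,dy+c+o(1).$$
Thus $\phi(x)-\alpha x=O(x^{1-r})$, and changing the upper limit to $\alpha x$ alters the integral by $O(x^{1-2r})=o(1)$. Finally, $\int_0^{\alpha x}T=E[Z\log^+(Z\wedge e^{\alpha x})]$, and Theorem \ref{t:pos} applies.
\end{proof}

\subsection{The case when the drift is zero}\label{ss:pzero}

In the proofs of the three lemmas, $\delta$ is the constant fixed in Section \ref{s:zero}, so that $\hat E[A^3]<\infty$.

\begin{proof}[Proof of Lemma \ref{l:ode}]
Take $y_0>0$ with $\alpha(y_0)<\alpha+\delta$. For $n>y_0$, solve
$$\frac{\sigma^2}2\,s_n(y)s_n'(y)=F(y,s_n(y))-1,\qquad s_n(n)=\alpha,$$
backwards on $[y_0,n]$. The right side is continuous, and Lipschitz in $s$ for $|s-\alpha|\le\delta$. For $y\ge y_1\ge y_0$ we have $F(y,\alpha)\le1\le F(y,\alpha(y_1))$. So the constants $\alpha$ and $\alpha(y_1)$ are barriers for the backward flow on $[y_1,n]$. The solution therefore exists and satisfies $\alpha\le s_n(y)\le\alpha(y)$, which in turn gives $s_n'\le0$.

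The derivatives $s_n'$ are uniformly bounded. A subsequence thus converges locally uniformly to a nonincreasing solution $s$ on $[y_0,\infty)$, and $s(y)\to\alpha$. The solution of $\phi'=s(\phi)$, $\phi(0)=y_0$, has the required properties.

Now consider any solution as in the theorem, and let $x$ be so large that $\vartheta\le\delta$. For $v,r\ge0$ we have $(1+v-r)^+\le2\cdot1_{(r\le2)}+v^3$. By \eqref{eq:A},
$$E[(Z_\theta-1/W)^+]\le\hat E\big[(1+\vartheta A/\delta-1/(ZW))^+\big]\le2V+K\vartheta^3 .$$
Since $\phi''\le0$, \eqref{eq:ode} gives $1\ge F(\phi,\theta)\ge1+\sigma^2\vartheta^2/2-K\vartheta^3-2V$. As $\vartheta\to0$, the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:kill}]
We first bound the killing probability from below. For $x>0$ and all $v$,
$$W(x-v)\ge W(x)e^{\alpha v}\big(1-(\vartheta(x)+1/x)|v|\big).$$
For $v\le x$ this follows from concavity, and for $v>x$ the right side is negative. Summing over the children gives $\Sigma\ge WZ(1-(\vartheta+1/x)A/\delta)$. By Markov's inequality,
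$$\hat P(\Sigma(x)\ge1/4)\ge V(x)-K(\vartheta(x)+1/x)^3 .$$
Let $x$ be so large that $W(x/2)\le1/8$. If $\Sigma(x)\ge1/4$ and $X_i\le x/2$, then $\chi_i(x)\le\int_0^1e^{-s/8}ds=:1-c_0$. Using \eqref{eq:norm} and $P(X>x/2)\le Kx^{-3}$, we obtain for large $x$
\begin{equation}\label{eq:killing}
1-\cP1(x)\ge c_0\big(\hat P(\Sigma(x)\ge1/4)-P(X>x/2)\big)\ge c_0V(x)/2-Kx^{-3}.
\end{equation}

We must show that $g(z)\le K(z-y+\min(1+y,l))$ for $0\le y\le z$, where $l=V(y)^{-1/2}$. The bound $g(z)\le K(1+z)$ settles this when $y$ is bounded or $l\ge y$. So suppose that $l<y$ and that $y$ is large, in which case $l$ is large too. By \eqref{eq:killing} and the monotonicity of $V$, the killing probability is at least $l^{-2}/K$ on $\Lambda=[y-l/2,y)$.

Start the walk in $\Lambda'=[y-3l/8,y-l/4)$. Let $\tau$ be the first step at which it is killed or leaves $\Lambda$, and let $p$ be the probability that it is killed at that step. Summing the killing probabilities gives $p\ge l^{-2}E[\tau]/K$. Wald's identity gives
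$$\sigma^2E[\tau]=E[S_\tau^2]\ge(1-p)l^2/64 .$$
Hence $p\ge p_0$ for a constant $p_0>0$.

Now start in $I_z$. By \eqref{eq:green}, the expected number of visits to $I_z$ before the walk first falls below $y-l/4$ is at most $K(z-y+l)$. Overshoots are tight because $\nu<\infty$, so the unkilled walk lands in $\Lambda'$ at that time with probability at least $1/2$. Since $\Lambda\cap I_z=\emptyset$, the killed walk makes no later visit to $I_z$ with probability at least $p_0/2$. By the strong Markov property,
$$g(z)\le K(z-y+l)+(1-p_0/2)g(z).$$
As $g(z)<\infty$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:err}]
Write $x^*=\xi(Z^*)$. We begin with two integrability statements:
\begin{equation}\label{eq:two}
E[Z^*\gamma(x^*)]<\infty,\qquad\int_0^\infty\gamma\,|d\phi''|<\infty .
\end{equation}
We have $\hat P(\xi(Z)>x)\le V(x)\le\gamma(x)^{-2}$. Since $\gamma$ is continuous and nondecreasing with $\gamma(0)=1$, this gives $\hat P(\gamma(\xi(Z))>r)\le r^{-2}$ for $r\ge1$. So $\gamma(\xi(Z))\in L^{3/2}(\hat P)$. Moreover, $\gamma(x^*)\le\gamma(\xi(Z))+\alpha^{-1}\log A$. H\"older's inequality now shows that $E[Z^*\gamma(x^*)]=\hat E[A\gamma(x^*)]<\infty$.

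For the second statement, use $Z_\theta\le Z^*$ to write \eqref{eq:ode} as
$$\frac{\sigma^2}2\phi''(x)=\rho_{\theta(x)}-1-E\Big[\big(Z_{\theta(x)}-Z^*\wedge e^{\phi(x)}\big)^+\Big].$$
Since $\mu=0$, we have $|d\rho_\theta|\le K\vartheta|d\vartheta|$. This term has a finite $\gamma$-integral because $\gamma\vartheta$ is bounded. The function inside the expectation vanishes for $x\ge x^*$. Its total variation is at most $2Z^*$, because $e^{\phi(x)}$ and each $C_i^{\theta(x)}$ are monotone. Its contribution is therefore at most $2E[Z^*\gamma(x^*)]$, and \eqref{eq:two} is proved.

Next define
$$\Delta_v(x)=e^{-\alpha v}\frac{W(x-v)}{W(x)}-e^{\vartheta(x)v},\qquad\tilde\Delta_v(x)=\Delta_v(x)+\frac{v^2}2\phi''(x),$$
so that $\Sigma/W=Z_\theta+\sum_iC_i^\alpha\Delta_{X_i}$. Both $\Sigma/W$ and $Z_\theta$ are at most $Z^*$, so truncating them at $1/W(x)$ has no effect when $x\ge x^*$. Consequently,
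$$\Big|\frac{E[1\wedge\Sigma]}W-F(\phi,\theta)-E[\Delta_X]\Big|\le E\Big[\sum_iC_i^\alpha|\Delta_{X_i}|;\ x<x^*\Big].$$
By \eqref{eq:ode}, $F(\phi,\theta)+E[\Delta_X]=1+E[\tilde\Delta_X]$. Together with \eqref{eq:elem} and \eqref{eq:quad}, this gives
\begin{equation}\label{eq:three}
\varepsilon(x)\le E\big[Z^*e^{-\alpha|x-x^*|}\big]+E\Big[\sum_iC_i^\alpha|\Delta_{X_i}(x)|;\ x<x^*\Big]+E|\tilde\Delta_X(x)| .
\end{equation}
We claim that
\begin{equation}\label{eq:det}
\sum_z\Delta_v^\sharp(z)\le Ke^{2\delta|v|},\qquad\sum_z\gamma(z)\tilde\Delta_v^\sharp(z)\le Ke^{2\delta|v|}.
\end{equation}
Assume this for the moment. Since $\gamma$ is Lipschitz, nondecreasing and at least one, each of the first two terms of \eqref{eq:three} contributes at most $KE[Z^*\gamma(x^*)]$ to $\sum_z\gamma(z)\varepsilon^\sharp(z)$. The third contributes at most $KE[e^{2\delta|X|}]$. So the lemma follows from \eqref{eq:two} and \eqref{eq:det}.

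To prove \eqref{eq:det}, note that $|\Delta_v|\le e^{\delta|v|}$ by \eqref{eq:potter}, and that $|\phi''|\le2/\sigma^2$ by \eqref{eq:ode}. As $\gamma(z)\le1+z$, the terms with $z<|v|$ satisfy both bounds.

Let $z\ge|v|$ and $x\in I_z$. Put $\Lambda_z=[z-|v|,z+1+|v|]$, and let $\omega_z$ be the oscillation of $\vartheta$ on $\Lambda_z$. Then $\Delta_v(x)=e^r-e^{r'}$, where $r=\int_{x-v}^x\vartheta$ and $r'=\vartheta(x)v$. These numbers satisfy
$$|r|,|r'|\le|v|\vartheta(z-|v|)\le\delta|v|,\qquad|r-r'|\le|v|\omega_z .$$
By Taylor's theorem, $r-r'=-v^2\phi''(x')/2$ for some $x'\in\Lambda_z$. Hence
$$\Delta_v^\sharp(z)\le e^{\delta|v|}|v|\omega_z,\qquad\tilde\Delta_v^\sharp(z)\le e^{\delta|v|}v^2\vartheta(z-|v|)\omega_z+v^2\int_{\Lambda_z}|d\phi''| .$$
Now $\gamma(z)\le(1+|v|)\inf_{\Lambda_z}\gamma$, the product $\gamma\vartheta$ is bounded, and each point lies in at most $2|v|+2$ of the intervals $\Lambda_z$. Summing over $z$ and using \eqref{eq:two}, both sums in \eqref{eq:det} are at most $K(1+|v|)^4e^{\delta|v|}$, as required.
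\end{proof}

\begin{proof}[Proof of Corollary \ref{c:zero}]
Take $r=2$ in case (i). In both cases $\phi(x)\sim\alpha x$ and $D(y)\sim\lambda y^{-r}$, and Lemma \ref{l:ode} gives $\vartheta(x)=O(x^{-r/2})$. By \eqref{eq:ode} and \eqref{eq:expand} with $\zeta=r/4$,
\begin{equation}\label{eq:riccati}
\vartheta'=\vartheta^2-\frac2{\sigma^2}D(\phi)+O(x^{-5r/4}).
\end{equation}
Put $c=2\lambda/(\sigma^2\alpha^r)$. The function $k=x^{r/2}\vartheta$ is bounded and nonnegative, and satisfies
$$x^{r/2}k'=k^2+k1_{(r=2)}-c+o(1).$$
Let $k_*$ be the positive root of the quadratic on the right, and fix $\epsilon>0$. Suppose that $|k-k_*|\ge\epsilon$ at a sufficiently large point. From then on $|k-k_*|$ grows at rate at least $x^{-r/2}/K$, which contradicts boundedness. So $k\to k_*$. For $r<2$ this gives $\Theta(x)\sim\sqrt c\,x^{1-r/2}/(1-r/2)$, which is (ii).

In case (i), $k_*=\kappa$ and $\phi(x)=\alpha x+O(\log x)$. So \eqref{eq:riccati} gives, for some $\eta'>0$,
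$$|xk'-(k-\kappa)(k+\kappa+1)|\le K_1x^{-\eta'} .$$
If $|k-\kappa|>2K_1x^{-\eta'}$ at a large point, then $|k-\kappa|$ increases from that point on, contradicting $k\to\kappa$. Hence $\vartheta(x)=\kappa/x+O(x^{-1-\eta'})$, and $\Theta(x)-\kappa\log x$ converges. Theorem \ref{t:zero} now gives (i).
\end{proof}

\end{document}
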